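\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bq}{\mathbf q}
\newcommand{\sT}{\mathsf T}
\newcommand{\sg}{\mathsf g}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

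\title[Nonviscous Cahn-Hilliard equation with inertial term]
{Well-posedness and asymptotic behavior of a nonisothermal
Cahn-Hilliard equation with inertial term and no viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cahn-Hilliard equation with inertial term, coupled with a heat
equation of Fourier or Maxwell-Cattaneo type, in an arbitrary smooth bounded
domain of $\R^3$ with no-flux boundary conditions. The nonlinearity has at
most cubic growth. No viscosity is present and the inertial parameter need
not be small. We show that finite energy solutions are unique and satisfy the
energy identity. The resulting semigroup has a smooth global attractor of
finite fractal dimension. For an analytic potential, every trajectory
converges to a single equilibrium, with a rate in the energy norm. The main
tool is a bilinear estimate for the Schr\"odinger operator with Neumann
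conditions, which we derive from an interaction Morawetz inequality for
Lipschitz metrics.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain filled with a binary
mixture. Rapid phase separation at nonconstant temperature can be modeled by
\begin{equation}\label{sys}
\begin{cases}
(\teta+\chi)_t+\nabla\cdot\bq=0,\\
\sigma\bq_t+\bq=-\nabla\teta,\\
\eps\chi_{tt}+\chi_t-\Delta\big(-\Delta\chi+\alpha\chi_t+\phi(\chi)-\teta\big)=0,
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$. The unknowns are the relative temperature
$\teta$, the heat flux $\bq$ and the order parameter $\chi$. A typical
nonlinearity is $\phi(r)=r^3-r$. The parameter $\eps>0$ measures inertia
(see \cite{GJ}), $\alpha\ge0$ is a viscosity, and $\sigma\in[0,1]$ is the
relaxation time of the heat flux. On $\partial\Omega$ we require that the
normal components of $\bq$, of $\nabla\chi$ and of the gradient of the
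chemical potential vanish. We prescribe the initial values
$\teta_0,\sigma\bq_0,\chi_0,\chi_1$ of $\teta,\sigma\bq,\chi,\chi_t$.

Grasselli, Petzeltov\'a and Schimperna \cite{GPS} analyzed this problem for
$\alpha>0$ and $\phi$ of cubic growth. They proved well-posedness and the
existence of a global attractor. For analytic $\phi$, they also proved that
each trajectory converges to a steady state, with a rate in the dual of
$H^1(\Omega)$. Dynamic boundary conditions were treated in \cite{CGW}, again
for $\alpha>0$. For $\alpha=0$ the theory has been confined to existence of
solutions (see \cite{GPS} and the recent paper \cite{CK}).

The obstruction is already present in the isothermal equation
\begin{equation}\label{iso}
\eps\chi_{tt}+\chi_t-\Delta(-\Delta\chi+\phi(\chi))=0.
\end{equation}
In two dimensions, \eqref{iso} is well posed for cubic $\phi$ and has a
smooth attractor \cite{GSZ1,GSZ2}. In three-dimensional bounded domains,
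generalized and trajectory attractors are available \cite{Se,GSZ2}, and
global strong solutions exist if $\eps$ is small \cite{GSSZ}. Uniqueness of
energy solutions is listed as open in \cite{GSZ2}. Savostianov and Zelik
\cite{SZ} treated the whole space $\R^3$, with an additional Oono term and
subquintic $\phi$, in a class of solutions with finite Strichartz norm. They
point out that well-posedness in bounded domains is unknown even for bounded
$\phi$.

Here we take $\alpha=0$ and show that the conclusions of \cite{GPS} remain
true, with no further assumption on $\Omega$, $\phi$, $\eps$ or the data.
Weak solutions are unique in the whole energy class and satisfy the energy
identity (Theorem~\ref{WP}). Each of them is the sum of an exponentially
decaying part and a part with $(\chi,\chi_t)$ bounded in $H^3\times H^1$
(Theorem~\ref{SPLIT}). Hence there is a smooth global attractor, which is
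also finite-dimensional (Corollary~\ref{ATT}). If $\phi$ is analytic, each
solution converges to a triplet $(\teta_\infty,\mathbf 0,\chi_\infty)$, where
$\teta_\infty$ is constant and
\begin{equation}\label{stat}
-\Delta\chi_\infty+\phi(\chi_\infty)=\text{const}\quad\text{in }\Omega,
\qquad \partial_{\mathbf n}\chi_\infty=0\quad\text{on }\partial\Omega .
\end{equation}
The rate is that of \cite{GPS}, but it now holds in the energy norm
(Theorem~\ref{CONV}). The proofs apply to \eqref{iso} as well. We do not
obtain any result for supercubic $\phi$.

As in \cite{SZ}, we regard the equation for $\chi$ as a Schr\"odinger
equation. On closed three-dimensional manifolds, Burq, G\'erard and Tzvetkov
\cite{BGT} proved uniqueness in $H^1$ for the cubic Schr\"odinger equation by
Yudovich's method \cite{Yu}. That method tolerates the loss of one logarithm,
and the Strichartz estimates known in general domains \cite{BSS} lose more
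(see \cite{Iv} for a class of strictly convex domains). The work closest to
our main tool is due to Planchon \cite{Pl}. Using the virial identities of
\cite{PV}, he proved a bilinear estimate for free Schr\"odinger waves with
Dirichlet conditions, and deduced global well-posedness in $H^s$ for
$1<s\le3$. We need the level $s=1$ and Neumann conditions. We therefore
reflect across the boundary, as in \cite{An,BSS}, and prove an interaction
Morawetz inequality (cf.~\cite{CKSTT}) for the resulting Lipschitz metric.
The inequality includes source terms, and the dyadic pieces of one factor are
summed by almost orthogonality. In this way only one logarithm is lost (see
Lemma~\ref{KEY}, proved in the Appendix).

\section{Well-posedness and uniform bounds}

\noindent
From now on $\alpha=0$. To lighten the notation we take $|\Omega|=1$ and
$\eps=1$ (see Remark~\ref{REM}). Let $H=L^2(\Omega)$, $V=H^1(\Omega)$,
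$\mathbf H=L^2(\Omega)^3$ and
$\mathbf V_0=\{\mathbf v\in H^1(\Omega)^3:\mathbf v\cdot\mathbf n=0
\text{ on }\partial\Omega\}$. We write $\|\cdot\|$ for the $L^2$ norm and
$\ip{\cdot,\cdot}$ for the $L^2$ product and the associated dualities. Let
$A$ be the operator $-\Delta$ with Neumann conditions, and let
$Pv=v-\ip{v,1}$. The spaces $V_0^r$, $r\in\R$, form the Hilbert scale of zero
mean functions generated by $A$. Their norms and products are
$\|v\|_r=\|A^{r/2}v\|$ and $\ip{\cdot,\cdot}_r$. We put
$$
\cH_\sigma=H\times\mathbf H\times V\times V^*,\qquad
\cW_\sigma=V\times\mathbf V_0\times D(A^{3/2})\times V .
$$
The norm of the second component carries the weight $\sqrt\sigma$, and this
component is omitted if $\sigma=0$.

Let $\Phi(r)=\int_0^r\phi$. Our standing assumption is
\begin{equation}\label{H1}
\phi\in C^2(\R),\qquad \Phi(r)\ge-c_0,\qquad |\phi''(r)|\le c_1(1+|r|),
\qquad\phi'(r)\ge-c_2 .
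\end{equation}
For the absorbing set and the attractor we also assume that, for each
$\delta>0$, there are $c_3,c_4>0$ such that
\begin{equation}\label{H2}
(r-\varsigma)\phi(r)\ge c_3\Phi(r)-c_4,\qquad r\in\R,\quad|\varsigma|\le\delta .
\end{equation}
These conditions are among those of \cite{GPS}. Taylor's formula and
$\Phi(r\pm1)\ge-c_0$ give
\begin{equation}\label{phiPhi}
|\phi(r)|\le\Phi(r)+C(1+r^2).
\end{equation}
On bounded subsets of $V$, the functions $\phi(\chi)$ and $\phi'(\chi)$ are
bounded in $H$ and $L^3(\Omega)$, respectively, and
\begin{equation}\label{lip}
\|\phi(\chi^1)-\phi(\chi^2)\|_{V^*}\le C\|\chi^1-\chi^2\| .
\end{equation}
Unless otherwise stated, $C,c,\kappa$ denote positive constants depending on
$\Omega$, $\phi$ and a bound $R$ for the $\cH_\sigma$ norm of the initial
data.

A \emph{weak solution} on $[0,T]$ is a function
$z=(\teta,\bq,\chi,\chi_t)\in L^\infty(0,T;\cH_\sigma)$, with
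$\bq\in L^2(0,T;\mathbf H)$, such that
\begin{gather*}
\ip{(\teta+\chi)_t,v}=\ip{\bq,\nabla v},\qquad
\ip{\sigma\bq_t+\bq,\mathbf v}=\ip{\teta,\nabla\cdot\mathbf v},\\
\ip{\chi_{tt}+\chi_t,w}+\ip{\nabla\chi,\nabla Aw}+\ip{\phi(\chi)-\teta,Aw}=0
\end{gather*}
in the sense of distributions on $(0,T)$, for all $v\in V$,
$\mathbf v\in\mathbf V_0$ and $w\in D(A^{3/2})$. We always use the weakly
continuous representative of $z$.

Constant test functions give
\begin{equation}\label{means}
m(t):=\ip{\chi(t),1}=m_\infty-\ip{\chi_1,1}e^{-t},\qquad
\ip{\teta(t),1}=\ip{\teta_0+\chi_0,1}-m(t),
\end{equation}
where $m_\infty=\ip{\chi_0+\chi_1,1}$. Set $\theta=P\teta$ and $u=P\chi$.
Write $\bq=\nabla p+\mathbf r$, with $p\in V_0^1$ and $\mathbf r$ orthogonal
to gradients. Testing the second equation with gradients of eigenfunctions of
$A$ gives $\sigma p_t+p+\theta=0$, and then $\sigma\mathbf r_t+\mathbf r=0$.
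Thus $\mathbf r(t)=e^{-t/\sigma}\mathbf r(0)$ if $\sigma>0$, and
$\mathbf r=\mathbf 0$ if $\sigma=0$. The problem is reduced to the system
\begin{equation}\label{red}
\theta_t+u_t-Ap=0,\qquad\sigma p_t+p+\theta=0,\qquad
A^{-1}(u_{tt}+u_t)+\mu-\theta=0
\end{equation}
for $y=(\theta,p,u,u_t)$, with $\mu=Au+P\phi(u+m)$. We define
\begin{gather*}
|y|^2=\|\theta\|^2+\sigma\|p\|_1^2+\|u\|_1^2+\|u_t\|_{-1}^2,\\
\cD=\|p\|_1^2+\|u_t\|_{-1}^2,\qquad \cE=\tfrac12|y|^2+\ip{\Phi(\chi),1}.
\end{gather*}
Formally, testing \eqref{red} with $\theta$, $Ap$ and $u_t$ yields the energy
identity
\begin{equation}\label{en}
\cE(t)+\int_s^t\cD=\cE(s)+\int_s^t m'\ip{\phi(\chi),1},\qquad0\le s\le t .
\end{equation}

For complex valued functions of zero mean we use the notation
$$
\sT=i\partial_t-A,\qquad [w]_r^2=\|w\|_r^2+\|\sT w\|_{r-1}^2 ,
$$
so that $[w]_r$ is a function of time. We write $w_1$ for the spectral
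projection of $w$ on the eigenvalues of $A$ in $(0,1]$. For $N=2,4,8,\dots$,
we write $w_N$ for the projection on those in $(N^2/4,N^2]$, and we set
$w_{\le K}=\sum_{N\le K}w_N$. If $z$ is a weak solution, then
\begin{equation}\label{psi}
\psi=u+iA^{-1}u_t\qquad\text{satisfies}\qquad
\sT\psi=A^{-1}u_t+P\phi(\chi)-\theta .
\end{equation}
Hence $[\psi]_1$ is bounded on $[0,T]$. This is all that is needed to apply
the following estimates, which are proved in the Appendix.

\begin{lemma}\label{KEY}
Let $I$ be a compact interval. Assume that $[\psi]_1\le\Gamma$ a.e.\ in $I$
and that $[w]_1\in L^\infty(I)$. Then, for every integer $J\ge1$,
\begin{equation}\label{log}
\int_I\|\psi w\|^2\le C\Gamma^2\Big(J\int_I[w]_0^2+\frac1J\sup_I\|w\|^2
+2^{-J}\int_I\|w\|_1^2\Big).
\end{equation}
Moreover,
\begin{equation}\label{L4}
\int_I\|w\|_{L^4}^4\le C\Big(\int_I[w]_0^4\Big)^{1/2}
\Big(\int_I[w]_1^4\Big)^{1/2}
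+C\sup_I\|w\|_{-1}^{3/2}\,\sup_I\|w\|_1^{5/2}.
\end{equation}
The constant $C$ depends only on $\Omega$.
\end{lemma}

\begin{theorem}\label{WP}
Let \eqref{H1} hold and let $\sigma\in[0,1]$. For each $z_0\in\cH_\sigma$
there is a weak solution $z$ on $[0,\infty)$ with $z(0)=z_0$. Any weak
solution on an interval $[0,T]$ with the same datum coincides with $z$. The
map $(t,z_0)\mapsto z(t)$ is continuous from $[0,\infty)\times\cH_\sigma$ to
$\cH_\sigma$, identity \eqref{en} holds, and
\begin{equation}\label{bound}
\sup_{t\ge0}\|z(t)\|_{\cH_\sigma}^2
+\int_0^\infty\big(\|\bq\|^2+\|\chi_t\|_{V^*}^2\big)\le C .
\end{equation}
Moreover, there is $\tau=\tau(R)>0$ such that two solutions with data of norm
at most $R$ satisfy
\begin{equation}\label{holder}
\|(\teta^1-\teta^2)(t)\|_{V^*}+\|(\chi^1-\chi^2)(t)\|
\le C\|z_0^1-z_0^2\|_{\cH_\sigma}^{\gamma(t)},\qquad\gamma(t)=2^{-1-t/\tau}.
\end{equation}
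\end{theorem}

\begin{proof}
\emph{Step 1: existence.} Let $\Pi$ be the projection on the first $n$
nonconstant eigenfunctions of $A$. The Galerkin scheme is \eqref{red} in the
range of $\Pi$, with $\mu=Au+\Pi\phi(u+m)$ and projected data. Its solutions
satisfy \eqref{en}. By \eqref{phiPhi} we have
$|\ip{\phi(\chi),1}|\le C(\cE+c_0+1)$. Since $|m'|\le Ce^{-t}$, Gronwall's
lemma gives \eqref{bound}, uniformly in $n$. By the Aubin-Lions lemma, a
subsequence converges weakly at each time, and the component $\chi$ converges
in $C([0,T];L^4(\Omega))$ for all $T$. The limit is a weak solution.

\emph{Step 2: every weak solution satisfies \eqref{en}.} In this step the
constants may depend on the solution and on $T$. Let $K=2^j$ and
$\chi^K=u_{\le K}+m$. Project \eqref{red} on the frequencies $N\le K$ and test
as before. We obtain \eqref{en} for $y_{\le K}$ and $\chi^K$, up to an error
not exceeding
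$$
e_j=\int_0^T\big|\ip{\phi(\chi)-\phi(\chi^K),\partial_tu_{\le K}}\big| .
$$
Put $w^+=K(\psi-\psi_{\le K})$ and $w^-=K^{-1}A\psi_{\le K}$. Since
$u_t=\im A\psi$,
$$
e_j\le C\int_0^T\!\!\int_\Omega\big(1+|\psi|^2+|\psi_{\le K}|^2\big)
\big(|w^+|^2+|w^-|^2\big).
$$
We have $\|w^\pm\|\le C$, $\|w^\pm\|_1\le CK$ and
$$
[w^\pm]_0^2\le Cd_j,\qquad
d_j:=\sum_N\min\{N/K,K/N\}^2\,[\psi_N]_1^2 .
$$
Hence \eqref{log} with $J=3j$ gives
$e_j\le C\big(j\int_0^Td_j+j^{-1}+2^{-j}\big)$. Now
$\sum_j\int_0^Td_j\le C\int_0^T[\psi]_1^2<\infty$, whereas $\sum_j1/j=\infty$.
Therefore $e_j\to0$ along a subsequence. All the other terms converge, for
every $s$ and $t$, and \eqref{en} follows. As in Step 1, \eqref{bound} then
holds for every weak solution.

\emph{Step 3: uniqueness.} Let $y=y^1-y^2$ and $w=\psi^1-\psi^2$ be the
differences associated with two solutions, and let
$d=\sup_{t\ge0}|m^1-m^2|$. Test the equations for $y$ with $A^{-1}\theta$,
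$p$ and $A^{-1}u_t$. These test functions are admissible, and we find
\begin{align*}
\frac12\frac d{dt}\big(\|\theta\|_{-1}^2+\sigma\|p\|^2+\|w\|^2\big)
&\le\big|\ip{\phi(\chi^1)-\phi(\chi^2),A^{-1}u_t}\big|\\
&\le C\big(d^2+\|w\|^2+\|\psi^1w\|^2+\|\psi^2w\|^2\big).
\end{align*}
Set
$Y(t)=d^2+\sup_{[0,t]}\big(\|\theta\|_{-1}^2+\sigma\|p\|^2+\|w\|^2\big)$.
By \eqref{lip} and \eqref{psi}, $[w]_0^2\le CY$. Also $\|w\|_1\le C$. Thus
\eqref{log} yields
$$
Y(t)\le Y(0)+CJ\int_0^tY+\frac CJ\,Y(t)+C2^{-J}t .
$$
For $J\ge J_0(R)$ the third term on the right can be absorbed, so that
$$
Y(t)\le C\big(Y(0)+2^{-J}\big)e^{C_1Jt},\qquad 0\le t\le1 .
$$
Fix $\tau\le1$ with $e^{C_1\tau}\le\sqrt2$. We claim that
$Y(\tau)\le CY(0)^{1/2}$. If $Y(0)=0$, let $J\to\infty$. If
$0<Y(0)\le2^{-J_0}$, take $J=\lfloor\log_2(1/Y(0))\rfloor$. In the remaining
case the claim follows from \eqref{bound}. The constants do not depend on the
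initial time, so iteration gives $Y(k\tau)\le C^2Y(0)^{2^{-k}}$. This proves
uniqueness and \eqref{holder}.

\emph{Step 4: continuity.} Let $z_0^n\to z_0$ in $\cH_\sigma$ and
$t_n\to t<T$. By the compactness argument of Step 1 and by uniqueness,
$y^n(t_n)\rightharpoonup y(t)$ and $\chi^n\to\chi$ in $C([0,T];L^4(\Omega))$.
The dissipation integral in \eqref{en} is weakly lower semicontinuous. Hence
\eqref{en} implies $\limsup|y^n(t_n)|\le|y(t)|$, and the convergence is
strong.
\end{proof}

\begin{remark}\label{REM}
(a) For general $\eps>0$ one takes $\psi=u+i\sqrt\eps A^{-1}u_t$ and rescales
time in Lemma~\ref{KEY}. Only the constants and the explicit formulas for the
means change. Deleting $\theta$ and $p$ throughout gives all our results for
\eqref{iso}.

(b) Lemma~\ref{KEY} also holds for the Dirichlet Laplacian, without the zero
mean condition. It suffices to use odd instead of even reflections in the
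Appendix. Thus Theorem~\ref{WP} holds for \eqref{iso} with the boundary
conditions $\chi=\Delta\chi=0$ of \cite{GSZ2}. Step 3 also applies to
$\sT\psi=\pm|\psi|^2\psi$, and gives uniqueness in
$L^\infty(0,T;H^1_0(\Omega))$.
\end{remark}

The next computation will be used several times. For a solution $y$ of
\eqref{red} with an arbitrary $\mu$, and for a function $\xi$ with values in
$V_0^1$, set
$$
\cK[y,\xi]=\tfrac12\big(\|\theta\|^2+\sigma\|p\|_1^2+\|u_t\|_{-1}^2\big)
+\beta_0\sigma\ip{p,\theta}+\beta\ip{u_t,\xi}_{-1}.
$$

\begin{lemma}\label{DAMP}
There are $\beta_0,c,C>0$, depending only on $\Omega$, such that, for all
$\beta\in(0,1]$ and all sufficiently regular $y$ and $\xi$,
\begin{gather*}
\cK\ge\tfrac14\big(\|\theta\|^2+\sigma\|p\|_1^2+\|u_t\|_{-1}^2\big)
-C\beta^2\|\xi\|_1^2,\\
\cK'+\ip{\mu,u_t}+\beta\ip{\mu,\xi}+c\big(\|\theta\|^2+\cD\big)
\le\beta\ip{u_t,\xi_t}_{-1}+C\beta^2\|\xi\|_1^2 .
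\end{gather*}
\end{lemma}

\begin{proof}
The first term of $\cK$ has derivative $-\cD-\ip{\mu,u_t}$. Moreover,
\begin{gather*}
\sigma\ip{p,\theta}'=-\ip{p+\theta,\theta}+\sigma\ip{p,Ap-u_t}
\le-\tfrac12\|\theta\|^2+C\cD,\\
\ip{u_t,\xi}_{-1}'=\ip{u_t,\xi_t-\xi}_{-1}+\ip{\theta-\mu,\xi}.
\end{gather*}
Choose $\beta_0$ small and apply Young's inequality.
\end{proof}

The last two formulas remain valid for a weak solution of the original
problem, provided that $\xi$ and $\xi_t$ are bounded in $V_0^1$ and
$V_0^{-1}$, respectively. So Lemma~\ref{DAMP} applies to weak solutions too,
with \eqref{en} in place of the first sentence of its proof.

Theorem~\ref{WP} defines a strongly continuous semigroup
$S_\sigma(t)z_0=z(t)$. By \eqref{means}, it leaves invariant the closed
convex set
$$
X_\sigma^\delta=\{z\in\cH_\sigma:\
|\ip{\teta+\chi,1}|+|\ip{\chi+\chi_t,1}|\le\delta\}.
$$

\begin{corollary}\label{ABS}
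If \eqref{H1} and \eqref{H2} hold, then $S_\sigma(t)$ has a bounded absorbing
set in $X_\sigma^\delta$.
\end{corollary}

\begin{proof}
For $t\ge t_0(R)$ we have $|m(t)|\le\delta+1$, so that
$\ip{\mu,u}\ge\|u\|_1^2+c_3\ip{\Phi(\chi),1}-c_4$. Let
$\Theta=\cK[y,u]+\frac12\|u\|_1^2+\ip{\Phi(\chi),1}+c_0$, with $\beta$ small.
By Lemma~\ref{DAMP} and \eqref{bound}, $\Theta\ge\frac14|y|^2$ and
$\Theta'+\kappa\Theta\le C_\delta+C(R)e^{-t}$ for $t\ge t_0(R)$. Here $\kappa$
and $C_\delta$ do not depend on $R$. The means and $\mathbf r$ are given
explicitly, so the claim follows.
\end{proof}

\section{Precompactness of trajectories and global attractor}

\noindent
We first introduce a slowly varying function which every solution follows.
Let $u$ come from a Galerkin solution, or from a weak solution, in which case
we put $\Pi=P$. With $\ell=c_2^2/2$, define
$$
\cJ(t,v)=\tfrac12\|v\|_1^2+\ip{\Phi(v+m(t)),1}+\tfrac\ell2\|v-u(t)\|_{-1}^2,
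\qquad v\in\Pi V_0^1 .
$$
Its gradient with respect to $v$ is
$$
\nabla\cJ(t,v)=Av+\Pi\phi(v+m)+\ell A^{-1}(v-u).
$$
Since $c_2\|\xi\|^2\le\frac12\|\xi\|_1^2+\ell\|\xi\|_{-1}^2$, the Hessian of
$\cJ(t,\cdot)$ is bounded below by $\frac12\|\cdot\|_1^2$. Let $u^*(t)$ be the
unique minimizer. It is bounded in $V_0^1$, because
$\cJ(t,u^*)\le\cJ(t,u)\le C$. By strong convexity,
$$
\tfrac12\|u^*(t)-u^*(s)\|_1\le
\|\nabla\cJ(t,u^*(s))-\nabla\cJ(s,u^*(s))\|_{-1}.
$$
Hence $u^*$ is Lipschitz continuous and, by \eqref{lip},
\begin{equation}\label{ustar}
\|u^*_t\|_1\le C\big(\|u_t\|_{-1}+e^{-t}\big).
\end{equation}

Consider a solution $y^c=(\theta^c,p^c,v,v_t)$ of \eqref{red} with
$\mu=\nabla\cJ(t,v)$. Note that $y$ itself is such a solution.

\begin{lemma}\label{QS}
Assume either that $y^c=y$, or that we are in the Galerkin scheme and
$y^c(0)=0$. Then there is an absolutely continuous function $\Lambda$ such
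that
\begin{gather}
c\Lambda\le\|\theta^c\|^2+\sigma\|p^c\|_1^2+\|v_t\|_{-1}^2+\|v-u^*\|_1^2
\le C\Lambda,\label{QS1}\\
\Lambda'+\kappa\big(\Lambda+\|p^c\|_1^2\big)
\le C\big(\|u_t\|_{-1}^2+e^{-t}\big).\label{QS2}
\end{gather}
In particular $\Lambda\le C$, $\Lambda(t)\to0$ as $t\to\infty$, and
$\int_0^\infty(\Lambda+\|p^c\|_1^2)\le C$. The constants do not depend on $n$.
\end{lemma}

\begin{proof}
Put $\xi=v-u^*$, $\cB=\cJ(t,v)-\cJ(t,u^*)$ and $\Lambda=\cK[y^c,\xi]+\cB$. By
convexity, $\frac14\|\xi\|_1^2\le\cB\le\ip{\mu,\xi}$. Since
$\nabla\cJ(t,u^*)=0$,
$$
\cB'=\ip{\mu,v_t}+m'\ip{\phi(v+m)-\phi(u^*+m),1}-\ell\ip{u_t,\xi}_{-1}.
$$
By \eqref{phiPhi}, the middle term is at most $Ce^{-t}(1+\cB)$. We add the
inequality of Lemma~\ref{DAMP}, use $\xi_t=v_t-u^*_t$ and \eqref{ustar}, and
fix $\beta$ small. This gives the second inequality in \eqref{QS1}. It also
gives \eqref{QS2} with the additional term $Ce^{-t}\Lambda$ on the right.
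Then \eqref{bound} and Gronwall's lemma imply $\Lambda\le C$, and \eqref{QS2}
follows. Now $v$ is bounded in $V$, so that
\begin{equation}\label{mu}
\|\mu\|_{-1}=\|\nabla\cJ(t,v)-\nabla\cJ(t,u^*)\|_{-1}\le C\|\xi\|_1 .
\end{equation}
Hence $\cB\le C\|\xi\|_1^2$, which completes \eqref{QS1}. The last assertions
follow from \eqref{QS2} and \eqref{bound}.
\end{proof}

\begin{theorem}\label{SPLIT}
Let \eqref{H1} hold, let $\sigma\in[0,1]$ and let
$\|z_0\|_{\cH_\sigma}\le R$. Then, for every $t\ge0$, we can write
$z(t)=z^d(t)+z^c(t)$, where
$$
\|z^d(t)\|_{\cH_\sigma}\le Ce^{-\kappa t},\qquad
\|z^c(t)\|_{\cW_\sigma}\le C .
$$
In particular, every trajectory is precompact in $\cH_\sigma$.
\end{theorem}

The splitting is of the type introduced in \cite{PZ} and used in \cite{GPS},
with the smoothing shift $\ell A^{-1}$ that appears in \cite{GSZ2}. The idea
of compensating a logarithmic loss with the finiteness of the dissipation
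integral comes from the two-dimensional theory of \cite{GSZ1}.

\begin{proof}
We work in the Galerkin scheme, with constants independent of $n$. Let $y^c$
be the solution of Lemma~\ref{QS} with $y^c(0)=0$, and put
$$
\chi^c=v+m,\qquad g=\Lambda+\|p^c\|_1^2+\|u_t\|_{-1}^2+e^{-t}.
$$
Then $|y^c|\le C$ and $\int_0^\infty g\le C$.

\emph{Step 1: the differentiated system.} Let $w=v_t$ and
$\omega=\chi^c_t=w+m'$. The function $y^c_t=(\theta^c_t,p^c_t,w,w_t)$ solves
\eqref{red} with $\mu$ replaced by
$$
\mu_1=Aw+\Pi(\phi'(\chi^c)\omega)+\ell A^{-1}(w-u_t).
$$
Its initial value is $(0,0,0,\ell u(0))$. We have
\begin{align*}
\ip{\mu_1,w_t}={}&\frac12\frac d{dt}
\big(\|w\|_1^2+\ip{\phi'(\chi^c),\omega^2}\big)
-\frac12\ip{\phi''(\chi^c),\omega^3}\\
&-m''\ip{\phi'(\chi^c),\omega}+\ell\ip{w-u_t,w_t}_{-1}.
\end{align*}
Since $\|w\|_{-1}\le C$, we have $\|\omega\|^2\le C(1+\|w\|_1)$. Using
$\phi'\ge-c_2$, we get $\ip{\mu_1,w}\ge\frac12\|w\|_1^2-C$. For the same
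reason, if $\beta$ is small and $C_0$ is large, the function
$$
F=\cK[y^c_t,w]+\tfrac12\|w\|_1^2+\tfrac12\ip{\phi'(\chi^c),\omega^2}+C_0
$$
is comparable to $1+|y^c_t|^2$. Lemma~\ref{DAMP} then gives
\begin{equation}\label{F}
F'+\kappa F\le C+C\int_\Omega(1+|v|)|w|^3,\qquad F(0)\le C .
\end{equation}

\emph{Step 2: $F$ is bounded.} Set $\psi=v+iA^{-1}v_t$ and
$W=\psi_t=w+iA^{-1}w_t$. As in \eqref{psi}, $[\psi]_1\le C$, and
$$
\sT W=A^{-1}w_t+\Pi(\phi'(\chi^c)\omega)+\ell A^{-1}(w-u_t)-\theta^c_t .
$$
Since $\phi'(\chi^c)$ is bounded in $L^3(\Omega)$, we have $[W]_1^2\le CF$.
The equation for $v$, together with \eqref{QS1} and \eqref{mu}, gives
$\|W\|_{-1}^2\le C\Lambda\le C$. By interpolation,
$$
\|W\|^2\le C(\Lambda F)^{1/2}\le C\min\{F^{1/2},(gF)^{1/2}\}.
$$
Next, $\theta^c_t=Ap^c-w$ and
$\|\phi'(\chi^c)\omega\|_{V^*}\le C\|\omega\|$. Therefore
$$
[W]_0^2\le C\min\{F,\|W\|^2+g\}\le C(gF)^{1/2}.
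$$

Suppose that $F$ reaches the value $\widehat F=2^J$, where $2^{J-1}>F(0)$.
Let $t_J$ be the first time at which this happens. Let $s_J$ be the last time
before $t_J$ at which $F=2^{J-1}$. The intervals $I_J=[s_J,t_J]$ have
disjoint interiors, and $\widehat F/2\le F\le\widehat F$ on $I=I_J$. Put
$a=(|I|\int_Ig)^{1/2}$. Lemma~\ref{KEY} yields
\begin{align*}
X&:=\int_I\|(1+|\psi|)W\|^2
\le C\big(Ja\widehat F^{1/2}+J^{-1}\widehat F^{1/2}+|I|\big),\\
Z&:=\int_I\|W\|_{L^4}^4\le C\big(a\widehat F^{3/2}+\widehat F^{5/4}\big).
\end{align*}
Taking $\lambda=(\widehat F/J)^{1/2}$, we infer
\begin{align*}
\int_I\int_\Omega(1+|v|)|w|^3&\le\lambda X+\lambda^{-1}Z\\
&\le C\widehat F\big(J^{1/2}a+J^{-3/2}+J^{1/2}2^{-J/4}+2^{-J/2}|I|\big).
\end{align*}
Now integrate \eqref{F} over $I$ and divide by $\widehat F$. The left-hand
side is at least $(1+\kappa|I|)/2$. Hence, for all $J\ge J_0(R)$,
$$
1+|I|\le CJ^{1/2}a\le|I|+CJ\int_Ig,\qquad\text{so that}\qquad
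\int_{I_J}g\ge\frac cJ .
$$
If $F$ reaches $2^{J_1}$, then
$\sum_{J=J_0}^{J_1}c/J\le\int_0^\infty g\le C$. The harmonic series diverges,
so $J_1\le C$. We have proved that $|y^c_t|\le C$ on $[0,\infty)$.

The first two equations of \eqref{red} now bound $\|p^c\|_2$ and
$\|\theta^c\|_1$. The third one bounds $\|v\|_2$. Then $\phi(\chi^c)$ is
bounded in $V$, and the same equation bounds $\|v\|_3$. Thus
\begin{equation}\label{smooth}
\|\theta^c\|_1+\|p^c\|_2+\|v\|_3+\|v_t\|_1\le C .
\end{equation}

\emph{Step 3: decay of the remainder.} The difference $y^d=y-y^c$, with
$u^d=u-v$, solves \eqref{red} with
$\mu^d=Au^d+\Pi(\phi(\chi)-\phi(\chi^c))+\ell A^{-1}u^d$. Set
$$
\cB^d=\tfrac12\|u^d\|_1^2+\tfrac\ell2\|u^d\|_{-1}^2
+\ip{\Phi(\chi)-\Phi(\chi^c)-\phi(\chi^c)u^d,1}.
$$
Then $\frac14\|u^d\|_1^2\le\cB^d\le C\|u^d\|_1^2$ and
$\ip{\mu^d,u^d}\ge\frac12\|u^d\|_1^2$. Moreover, by \eqref{H1} and the
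embedding $V\subset L^6(\Omega)$,
$$
(\cB^d)'-\ip{\mu^d,u^d_t}
=\ip{\phi(\chi)-\phi(\chi^c)-\phi'(\chi^c)u^d,\omega}
\le C\|\omega\|\,\|u^d\|_1^2 .
$$
Step 2 gives $\|\omega\|\le Cg^{1/4}$. For small $\beta$, the function
$\Lambda^d=\cK[y^d,u^d]+\cB^d$ is comparable to $|y^d|^2$, and
Lemma~\ref{DAMP} yields
$$
(\Lambda^d)'+2\kappa\Lambda^d\le Cg^{1/4}\Lambda^d\le(\kappa+Cg)\Lambda^d .
$$
Hence $|y^d(t)|^2\le Ce^{-\kappa t}$.

This bound and \eqref{smooth} pass to the weak limit $n\to\infty$ at each
fixed $t$. We add the means \eqref{means} to the regular part and $\mathbf r$
to the decaying part. Precompactness follows, since $z$ is continuous and
$\cW_\sigma$ is compactly embedded in $\cH_\sigma$.
\end{proof}

\begin{corollary}\label{ATT}
Let \eqref{H1} and \eqref{H2} hold. For each $\sigma\in[0,1]$, the semigroup
$S_\sigma(t)$ on $X_\sigma^\delta$ has a connected global attractor
$\cA_\sigma$. It is bounded in $\cW_\sigma$ and has finite fractal dimension
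in $\cH_\sigma$.
\end{corollary}

\begin{proof}
By Corollary~\ref{ABS} and Theorem~\ref{SPLIT}, a ball of $\cW_\sigma$
attracts all bounded sets. Together with the continuity of the semigroup,
this gives every assertion but the last (see \cite[Ch.~I]{Te}).

For the dimension we use a stabilizability estimate in the sense of
\cite{CL}. Trajectories on $\cA_\sigma$ are complete and bounded, so they have
$m'=0$ and $\mathbf r=\mathbf 0$. The difference $z=z^1-z^2$ of two of them
solves \eqref{red} with $\mu=Au+P(b\chi)$, where
$b=\int_0^1\phi'(\chi^2+s\chi)\,ds$. The bound in $\cW_\sigma$ gives
$\|b\|_{L^\infty}+\|b_t\|_{L^3}\le C$. Hence
$|\ip{b_t,\chi^2}|\le C\|\chi\|_V\|\chi\|$, where now $\chi^2$ is the square
of $\chi$. By Lemma~\ref{DAMP}, the function
$\Theta=\cK[y,u]+\frac12\|u\|_1^2+\frac12\ip{b\chi,\chi}$ satisfies
$\Theta'+\kappa\Theta\le C\|\chi\|^2$. Also, $\Theta+C\|\chi\|^2$ is
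comparable to $|y|^2+\|\chi\|^2$, and $(\|\chi\|^2)'\le|y|^2$. It follows
that $\|z(t)\|_{\cH_\sigma}\le Ce^{Ct}\|z(0)\|_{\cH_\sigma}$ and
$$
\|z(T)\|_{\cH_\sigma}^2\le Ce^{-\kappa T}\|z(0)\|_{\cH_\sigma}^2
+C\sup_{[0,T]}\big(\|\chi\|^2+|\ip{\teta,1}|^2\big).
$$
Fix $T$ with $Ce^{-\kappa T}\le1/8$, and let $B\subset\cA_\sigma$ have
diameter at most $r$. For pairs of trajectories starting in $B$, the
differences $r^{-1}(\chi,\ip{\teta,1})$ lie in a fixed compact subset of
$C([0,T];H\times\R)$. So $B$ splits into $N_0$ pieces on which the last term
above is at most $r^2/8$, with $N_0$ independent of $B$ and $r$. The map
$S_\sigma(T)$ sends each piece to a set of diameter at most $r/2$. Since
$S_\sigma(T)\cA_\sigma=\cA_\sigma$, the dimension is at most $\log_2N_0$.
\end{proof}

\section{Convergence to stationary states}

\noindent
For $v\in V_0^1$ let
$$
E(v)=\tfrac12\|v\|_1^2+\ip{\Phi(v+m_\infty),1},\qquad
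E'(v)=Av+P\phi(v+m_\infty).
$$
If $E'(v_\infty)=0$, then $v_\infty\in V_0^2$ and
$\chi_\infty=v_\infty+m_\infty$ solves \eqref{stat}. We use the following
form of the {\L}ojasiewicz-Simon inequality \cite{Si}, which is
\cite[Lemma~4.1]{GPS}.

\begin{lemma}\label{LSL}
Let $\phi$ be real analytic and satisfy \eqref{H1}, and let
$E'(v_\infty)=0$. Then there are $\rho\in(0,\frac12)$ and $\eta,L>0$ such that
\begin{equation}\label{LS}
|E(v)-E(v_\infty)|^{1-\rho}\le L\|E'(v)\|_{-1}
\qquad\text{whenever }\|v-v_\infty\|_1\le\eta .
\end{equation}
\end{lemma}

\begin{theorem}\label{CONV}
Let $\phi$ be real analytic and satisfy \eqref{H1}. Let $\sigma\in[0,1]$ and
$z_0\in\cH_\sigma$, and put $\teta_\infty=\ip{\teta_0-\chi_1,1}$. Then there
is a solution $\chi_\infty$ of \eqref{stat}, with mean $m_\infty$, such that
\begin{equation}\label{rate}
\|z(t)-(\teta_\infty,\mathbf 0,\chi_\infty,0)\|_{\cH_\sigma}
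\le C(1+t)^{-\frac\rho{1-2\rho}},\qquad t\ge0 .
\end{equation}
Here $\rho\in(0,\frac12)$ is any exponent for which \eqref{LS} holds at
$P\chi_\infty$, and $C$ depends on $\rho$ and on the trajectory. If
\eqref{LS} holds there with $\rho=\frac12$, the convergence is exponential.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{QS} with $y^c=y$, and set
$$
\cN=(\Lambda+e^{-t})^{1/2},\qquad G(t)=\int_t^\infty\cN^2 .
$$
Then $\cN(t)\to0$ and $0<G<\infty$. By \eqref{lip}, \eqref{QS1} and
\eqref{mu},
\begin{equation}\label{small}
\|E'(u)\|_{-1}\le C\cN,\qquad|\cE-E(u)|\le C\cN^2 .
\end{equation}
By \eqref{en}, $\cE(t)$ has a limit $E_\infty$ as $t\to\infty$. By
Theorem~\ref{SPLIT}, the $\omega$-limit set of $u$ is a nonempty compact
subset of $V_0^1$ which attracts $u(t)$. By \eqref{small}, it consists of
critical points of $E$ at the level $E_\infty$. Cover it by finitely many
balls on which \eqref{LS} holds, and take the smallest of their exponents.
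Then, for all large $t$,
$$
|E(u(t))-E_\infty|\le C\cN(t)^{\frac1{1-\rho}} .
$$
Integrate \eqref{QS2} and use \eqref{en} on $(t,\infty)$. Since
$1/(1-\rho)\le2$, we find
$$
G(t)\le C\Big(\cN(t)^2+\int_t^\infty\cD\Big)
\le C\big(\cN(t)^2+|\cE(t)-E_\infty|\big)\le C\cN(t)^{\frac1{1-\rho}} .
$$
As $G'=-\cN^2$, this has two consequences for large $t$:
\begin{equation}\label{ode}
G'\le-cG^{2(1-\rho)},\qquad -(G^\rho)'=\rho\,G^{\rho-1}\cN^2\ge c\,\cN .
\end{equation}
The second inequality and \eqref{ustar} give
$$
\int_t^\infty\|u^*_t\|_1\le C\int_t^\infty\cN\le CG(t)^\rho .
$$
So $u^*(t)$ has a limit $u_\infty$ in $V_0^1$, and
$\|u^*(t)-u_\infty\|_1\le CG(t)^\rho$. Since $\|u-u^*\|_1\le C\cN$, the
$\omega$-limit set is $\{u_\infty\}$. We may therefore repeat the argument
with any exponent that is admissible at $u_\infty$.

By \eqref{QS1} and \eqref{QS2}, $(\cN^2)'\le C\cN^2$. Hence
$\cN(t)^2\le CG(t-1)$. Put $\chi_\infty=u_\infty+m_\infty$. From \eqref{QS1},
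\eqref{means} and the formula for $\mathbf r$, we get, for large $t$,
$$
\|z(t)-(\teta_\infty,\mathbf 0,\chi_\infty,0)\|_{\cH_\sigma}
\le C\big(\cN(t)+G(t)^\rho\big)\le CG(t-1)^\rho .
$$
Finally, the first inequality in \eqref{ode} gives
$G(t)\le C(1+t)^{-1/(1-2\rho)}$ if $\rho<\frac12$, and exponential decay if
$\rho=\frac12$.
\end{proof}

\section{Appendix}

\noindent
We prove Lemma~\ref{KEY}. In this section $x$ and $y$ are points of $\R^3$,
$z=x-y$, and all functions are complex valued. We begin with the interaction
Morawetz inequality.

\begin{lemma}\label{MOR}
Let $\sg$ be a real symmetric matrix field on $\R^3$ which is bounded,
Lipschitz continuous and uniformly positive definite. Set
$$
\cL=\dv_x(\sg(x)\nabla_x)+\dv_y(\sg(y)\nabla_y).
$$
Let $U\in H^1(I;H^2(\R^6))$ and $f=iU_t+\cL U$. Then, for every $r>0$,
\begin{multline*}
\int_I\int_{|z|<r}\big(r^{-3}|U|^2+r^{-1}|(\nabla_x-\nabla_y)U|^2\big)\\
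\le C\sup_I\|U\|\|U\|_{H^1}
+C\int_I\big(\|U\|\|U\|_{H^2}+\|U\|_{H^1}\|f\|\big),
\end{multline*}
where $C$ depends only on $\sg$.
\end{lemma}

\begin{proof}
Define
$$
\mathsf h=\sg(y)^{-1},\qquad\varrho=(r^2+\mathsf hz\cdot z)^{1/2},\qquad
Z=z/\varrho,\qquad X=(Z,-Z),
$$
and let $\mathbf g$ be the block diagonal matrix with blocks $\sg(x)$ and
$\sg(y)$. The field $X$ is Lipschitz continuous, and $|X|\le C$. We denote by
$\nabla_z$ the derivative in $z$ with $\mathsf h$ frozen. Three facts hold
uniformly in $r$. First, $|\sg(x)-\sg(y)|\le C\varrho$. Second, for the
functions below, a derivative $\nabla_z$ costs a factor $C/\varrho$, while a
derivative falling on $\sg(y)$ or $\mathsf h$ costs only a constant. Third,
$\|U/\varrho\|\le C\|\nabla U\|$, by Hardy's inequality in $x$. We call
\emph{error} any term bounded by
$C(\|U\|\|U\|_{H^2}+\|U\|_{H^1}\|f\|)$. In particular, $\|U\|_{H^1}^2$ is an
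error.

Let $\mathcal M=\im\int\bar U\,X\cdot\nabla U$. Then
$\mathcal M'=\im\int\bar U_t(2X\cdot\nabla U+U\dv X)$. We substitute
$\bar U_t=-i(\cL\bar U-\bar f)$ and integrate by parts once, obtaining
\begin{align*}
\mathcal M'={}&2\re\int\mathbf g^{jk}\,\partial_kX^l\,\partial_j\bar U\,
\partial_lU-\frac12\int(\dv X)\,\cL|U|^2\\
&-\int(X\cdot\nabla\mathbf g)\nabla\bar U\cdot\nabla U
+\re\int\bar f\,(2X\cdot\nabla U+U\dv X).
\end{align*}
The last two integrals are errors, since $|\dv X|\le C(1+1/\varrho)$.

Consider the first integral, and put $\zeta=(\nabla_x-\nabla_y)U$. We have
$\nabla_xZ=\nabla_zZ$ and $\nabla_yZ=-\nabla_zZ+O(1)$. Replacing $\sg(x)$ by
$\sg(y)$ changes the integrand by $O(|\nabla U|^2)$. So, up to such terms, the
integrand equals
$$
\frac{\sg(y)\bar\zeta\cdot\zeta}{\varrho}-\frac{|z\cdot\zeta|^2}{\varrho^3}
\ge\frac{r^2}{\varrho^3}\,\sg(y)\bar\zeta\cdot\zeta .
$$
Here we used
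$|z\cdot\zeta|^2\le(\mathsf hz\cdot z)(\sg(y)\bar\zeta\cdot\zeta)$.

In the second integral, $\dv X=a+O(1)$, where
$a=2\dv_zZ=4/\varrho+2r^2/\varrho^3$. The bounded part contributes an error,
because $\|\cL|U|^2\|_{L^1}\le C\|U\|\|U\|_{H^2}$. Let $Y=\sg(y)\nabla_za$.
Then
$$
\mathbf g\nabla a=(Y,-Y)+O(\varrho^{-1}),\qquad
\dv(Y,-Y)=2\dv_zY+O(\varrho^{-2}).
$$
Two integrations by parts and Hardy's inequality give
$$
-\frac12\int a\,\cL|U|^2=-\int(\dv_zY)|U|^2+\text{error}.
$$
In $\R^3$ we have $\Delta^2(r^2+|z|^2)^{1/2}=-15r^4(r^2+|z|^2)^{-7/2}$. After
a linear change of the variable $z$, this shows that
$\dv_zY=-30r^4\varrho^{-7}$. Altogether,
$$
\mathcal M'\ge c\int\big(r^2\varrho^{-3}|\zeta|^2+r^4\varrho^{-7}|U|^2\big)
-\text{error}.
$$
Since $|\mathcal M|\le C\|U\|\|U\|_{H^1}$, and $\varrho\le Cr$ for $|z|<r$,
integration over $I$ concludes the proof.
\end{proof}

We now return to $\Omega$. For a dyadic $N$, an \emph{$N$-block} is a
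function $v\in H^1(I;V_0^0)$ with $v=v_N$. For an $N$-block, $[v]_s$ is
comparable to $N^s[v]_0$, and $\|\sT v\|\le CN[v]_0$. If $u$ is an $M$-block
and $v$ is an $N$-block, with $M\ge N$, we set
$$
k(u,v)=\int_I[u]_0^2[v]_0^2+M^{-1}\sup_I\|u\|^2\|v\|^2 .
$$

\begin{lemma}\label{BIL}
Let $v$ be an $N$-block, and let $u_M$ be an $M$-block for each dyadic
$M\ge N$. Then
$$
\int_I\Big\|v\sum_{M\ge N}u_M\Big\|^2\le CN^2\sum_{M\ge N}k(u_M,v),
$$
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
We may assume that the sum is finite. For scalar or vector fields on
$I\times\Omega$ put
$$
Q_r(f_1,f_2)=r^{-3}\int_I\iint_{x,y\in\Omega,\ |x-y|<r}
|f_1(t,x)|^2|f_2(t,y)|^2 .
$$

\emph{Step 1.} Let $u$ be an $M$-block, with $M\ge N$, and let $k=k(u,v)$. We
claim that, for all $r>0$,
\begin{equation}\label{Q1}
Q_r(u,v)\le CM^2k,\qquad
Q_r(\nabla u,v)\le Cr^{-2}M^2k+CQ_r(u,\nabla v).
\end{equation}
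This is trivial if $r$ is bounded below, so let $r$ be small.

Near a point of $\partial\Omega$, take boundary normal coordinates
$(x',x_3)$. In them $\Delta=\sg^{jk}\partial_j\partial_k$ plus first order
terms, with $\sg^{j3}=\delta^{j3}$, and the boundary condition is
$\partial_3u=0$ at $x_3=0$. Extend $u$ and $\sg$ evenly in $x_3$. The
extension of $u$ is locally in $H^2$, and that of $\sg$ is Lipschitz
continuous. There are no mixed tangential and normal derivatives in the
principal part, so the equation is preserved up to first order terms with
bounded coefficients. Multiply the extension of $u$ by a fixed smooth cutoff,
and call the result $\tilde u$. Modify $\sg$ outside the support of the
cutoff so that Lemma~\ref{MOR} applies. Then
$$
\|\tilde u\|_{H^j}\le CM^j\|u\|\quad(j=0,1,2),\qquad
\|i\tilde u_t+\dv(\sg\nabla\tilde u)\|\le C(\|\sT u\|+\|u\|_1)\le CM[u]_0 .
$$
The same holds for $\tilde v$, with $N$ in place of $M$. Near interior points
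no reflection is needed.

For $U=\tilde u(x)\tilde v(y)$, the right-hand side in Lemma~\ref{MOR} is at
most $CM^2k$. Moreover,
$$
|\nabla\tilde u(x)|\,|\tilde v(y)|\le|(\nabla_x-\nabla_y)U|
+|\tilde u(x)|\,|\nabla\tilde v(y)| .
$$
Finitely many neighborhoods on which the cutoffs equal $1$ cover
$\overline\Omega$. For small $r$, any two points at distance less than $r$ lie
in one of them, and their distance in the chart is less than $Cr$. Applying
Lemma~\ref{MOR} with radius $Cr$ in each chart, we obtain \eqref{Q1}.

\emph{Step 2.} As in \cite{Pl}, we use local elliptic estimates at the scale
$1/N$. Let $\Omega_r(x)=\Omega\cap B(x,r)$. For $v\in D(A)$ and $0<r\le3$,
\begin{equation}\label{ell}
|v(x)|^2+r^{-1}\int_{\Omega_r(x)}|\nabla v|^2
\le Cr^{-3}\int_{\Omega_{2r}(x)}\big(|v|^2+r^4|Av|^2\big).
\end{equation}
The gradient bound is Caccioppoli's inequality, in which the Neumann
condition removes the boundary term. The pointwise bound follows from the
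reflection above and the local maximum estimate for divergence form equations
with bounded coefficients \cite[Theorem~8.17]{GT}.

The function $\hat v=N^{-2}Av$ is an $N$-block, and
$k(u,\hat v)\le k(u,v)$. Write $Q=Q_{3/N}$. By \eqref{ell} and the first
inequality in \eqref{Q1},
$$
Q(u,\nabla v)\le CN^2\big(Q_{6/N}(u,v)+Q_{6/N}(u,\hat v)\big)\le CN^2M^2k .
$$
Hence \eqref{Q1} gives
\begin{equation}\label{Q2}
Q(\nabla u,v)+N^2Q(u,v)\le CN^2M^2k(u,v).
\end{equation}

\emph{Step 3.} Fix a nonnegative $\eta\in C_c^\infty(B(0,3))$ which equals
$1$ on $B(0,2)$, and put
$$
b_v(t,x)=N^3\int_\Omega\eta(N(x-y))|v(t,y)|^2\,dy .
$$
Then $b_v+N^{-1}|\nabla b_v|\le CN^3\int_{\Omega_{3/N}(x)}|v|^2$. Let
$N\le M\le M'$ and write $k_M=k(u_M,v)$. We integrate by parts, and apply
\eqref{Q2} to the blocks $A^{-1}u_{M'}$ and $u_M$:
\begin{align*}
\Big|\int_I\int_\Omega b_v\,u_{M'}\bar u_M\Big|
&=\Big|\int_I\int_\Omega\nabla A^{-1}u_{M'}\cdot\nabla(b_v\bar u_M)\Big|\\
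&\le CQ(\nabla A^{-1}u_{M'},v)^{1/2}
\big(Q(\nabla u_M,v)+N^2Q(u_M,v)\big)^{1/2}\\
&\le CN^2\frac M{M'}\,(k_Mk_{M'})^{1/2}.
\end{align*}
By Schur's test,
$\int_I\int_\Omega b_v|\sum_Mu_M|^2\le CN^2\sum_Mk_M$. The same bound holds
with $b_{\hat v}$ in place of $b_v$. Since $|v|^2\le C(b_v+b_{\hat v})$ by
\eqref{ell} with $r=1/N$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{KEY}]
Let $S=\sup_I\|w\|$ and
$$
T_N=\int_I[\psi_N]_1^2[w]_0^2+N^{-1}\Gamma^2S^2 .
$$
Lemma~\ref{BIL} with $v=\psi_N$ gives
$\int_I\|\psi_N\sum_{M\ge N}w_M\|^2\le CT_N$. For $M<N$, the same lemma with
$v=w_M$ and the single block $\psi_N$ gives
$\int_I\|\psi_Nw_M\|^2\le C(M/N)^2T_N$. By the triangle inequality,
$$
\int_I\|\psi_Nw\|^2\le CT_N .
$$
Let $L$ be the dyadic number in $(J/2,J]$. We split $\psi$ into three parts.
For the low frequencies, Agmon's inequality gives
$$
\|\psi_{\le L}\|_{L^\infty}^2\le C\|\psi_{\le L}\|_1\|\psi_{\le L}\|_2
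\le CJ\Gamma^2 .
$$
For the high frequencies,
$$
\|(\psi-\psi_{\le2^J})w\|^2\le\|\psi-\psi_{\le2^J}\|_{L^3}^2\|w\|_{L^6}^2
\le C2^{-J}\Gamma^2\|w\|_1^2 .
$$
There are at most $J$ blocks in between, and
$\sum_N[\psi_N]_1^2\le\Gamma^2$. So the Cauchy-Schwarz inequality yields
$$
\sum_{L<N\le2^J}T_N^{1/2}\le C\Gamma\Big(J\int_I[w]_0^2\Big)^{1/2}
+CL^{-1/2}\Gamma S .
$$
These three bounds prove \eqref{log}.

Finally, Lemma~\ref{BIL} with both factors equal to $w_N$ gives
\begin{align*}
\int_I\|w_N\|_{L^4}^4\le{}&CN^2\int_I[w_N]_0^4+CN\sup_I\|w_N\|^4\\
\le{}&C\min\Big\{N^2\int_I[w]_0^4,\ N^{-2}\int_I[w]_1^4\Big\}\\
&+C\min\Big\{N^5\sup_I\|w\|_{-1}^4,\ N^{-3}\sup_I\|w\|_1^4\Big\}.
\end{align*}
We take fourth roots and sum over $N$. Each of the two resulting series is
geometric on either side of the value of $N$ at which the two entries of the
minimum agree. This gives \eqref{L4}.
\end{proof}

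\end{document}
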